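\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\F{\mathscr F}\def\L{\mathscr L}\def\A{\mathscr A}\def\C{\mathscr C}
\def\D{\mathscr D}\def\B{\mathscr B}\def\PP{\mathscr P}
\def\d{\mathrm d}\def\e{\mathrm e}\def\Id{\mathrm{Id}}
\def\si{\sigma}\def\vv{\varepsilon}\def\nn{\nabla}\def\oo{\omega}
\def\<{\langle}\def\>{\rangle}\def\bp{\mathbf p}\def\bq{\mathbf q}

\title{\bf Bismut Formula for Lions Derivatives of Singular Distribution Dependent SDEs with Distribution Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
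\maketitle

\begin{abstract}
By Zvonkin's transform and an integration by parts on dyadic time scales, a Bismut formula with adapted weight is derived for the Lions derivative of distribution dependent SDEs whose noise depends on both position and distribution, and whose drift and interaction kernel are only locally integrable. The law of the solution is shown to be differentiable in total variation with respect to the initial distribution. The derivative of the noise coefficient in the distribution variable is required to be square-Dini continuous, and this condition is proved to be optimal.
\end{abstract}

\section{Introduction}

Distribution dependent SDEs (DDSDEs, or McKean--Vlasov SDEs) describe mean field limits of particle systems and the associated nonlinear Fokker--Planck equations. A basic regularity question is how the law of the solution responds to a change of the initial law. A Bismut formula \cite{Bi,EL} answers it by writing the derivative as the expectation of the test function times an explicit weight.

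When the noise does not depend on the distribution, such a formula was found by Ren and Wang \cite{RW} for regular coefficients. Huang, Song and Wang \cite{HSW} extended it to Dini continuous drifts, and obtained $L$-differentiability under an extra integrability condition on the Lions derivative of the drift. Wang \cite{W} allowed a Sobolev noise coefficient and a distribution free drift term in the Krylov--R\"ockner class \cite{KR}, with $L$-differentiability under a uniform continuity condition. For the intrinsic derivative, Huang and Wang \cite{HW2} treated drifts with square-Dini continuous extrinsic derivative, and Ren \cite{Ren} treated singular interaction kernels with locally integrable gradient.

Less is known when the noise depends on the distribution. The formula of Huang and Wang \cite{HW1} is for noise independent of the position, and that of Ma and Ren \cite{MR} concerns the extrinsic derivative. For smoother coefficients there are formulas with Skorokhod integrals \cite{Ba,CM}. For H\"older coefficients, the parametrix method gives derivative estimates \cite{CF}, though not a Bismut formula. The obstacle is that the derivative process contains an additional stochastic integral, which in general cannot be cancelled by an adapted Cameron--Martin shift.

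In this paper we overcome this obstacle and determine the modulus of continuity that the noise needs. The same argument gives $L$-differentiability without the extra conditions of \cite{HSW,W}, and admits interaction kernels with no regularity.

Fix $T>0$ and $k\in(1,\infty)$, and let $k^*=k/(k-1)$. Let $\PP_k$ be the space of probability measures on $\R^d$ with finite $k$-th moment, with the Wasserstein distance $\W_k$. We consider
\begin{equation}\label{E}
\d X_t=b_t(X_t,\L_{X_t})\d t+\si_t(X_t,\L_{X_t})\d W_t,\qquad t\in[0,T].
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion on a complete filtered probability space $(\Omega,\F,\{\F_t\},\P)$, $\L_\xi$ is the law of $\xi$, and $b,\si$ are measurable maps from $[0,T]\times\R^d\times\PP_k$ to $\R^d$ and $\R^d\otimes\R^d$ respectively. We write $\|\cdot\|_k$ for the norm of $L^k(\P)$, and $\|\mu-\nu\|_{var}=\sup_{|f|\le1}|\mu(f)-\nu(f)|$.

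The equation is called well-posed for distributions in $\PP_k$ if strong and weak existence and uniqueness hold among solutions with $\L_{X_\cdot}\in C([0,T];\PP_k)$. In that case, for the solution with $\L_{X_0}=\mu$ and for $f$ in the space $\B_b(\R^d)$ of bounded measurable functions, let
$$P_t^*\mu=\L_{X_t},\qquad P_tf(\mu)=\E f(X_t).$$

\begin{defn}
A function $F$ on $\PP_k$ is intrinsically differentiable at $\mu$ if
$$D^I_\phi F(\mu)=\lim_{\vv\downarrow0}\frac{F(\mu\circ(\Id+\vv\phi)^{-1})-F(\mu)}\vv$$
defines a bounded linear functional of $\phi\in L^k(\R^d\to\R^d;\mu)$. It is $L$-differentiable at $\mu$ if in addition
$$F(\mu\circ(\Id+\phi)^{-1})-F(\mu)-D^I_\phi F(\mu)=o(\|\phi\|_{L^k(\mu)}).$$
The element of $L^{k^*}(\R^d\to\R^d;\mu)$ representing this functional is then denoted by $D^LF(\mu)$.
\end{defn}

Section 2 contains the main results, which are proved in Sections 3 and 4.

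\section{The main results}

By a \emph{modulus} we mean a continuous, increasing, concave function $\oo:[0,\infty)\to[0,\infty)$ with $\oo(0)=0<\oo(1)$. Then $\oo(r)/r$ is decreasing and $\oo(ar)\le(1+a)\oo(r)$. The square-Dini class is
$$\D=\Big\{\oo\text{ a modulus}:\ \int_0^1\frac{\oo(r)^2}{r}\d r<\infty\Big\}.$$
For a map $g$ from $\R^d$ to a normed space, let
$$\|g\|_\oo=\sup_x|g(x)|+\sup_{x\ne y}\frac{|g(x)-g(y)|}{\oo(|x-y|)},\qquad
\|g\|_{\tilde L^p}=\sup_{z\in\R^d}\|1_{B(z,1)}g\|_{L^p},$$
and let $C^\oo$ be the space of $g$ with $\|g\|_\oo<\infty$. Fix a smooth probability density $\varrho$ supported in the unit ball, and put $\varrho_r=r^{-d}\varrho(\cdot/r)$. Then
\begin{equation}\label{mol}
\|g-g*\varrho_r\|_\infty+r\|\nn(g*\varrho_r)\|_\infty\le C\oo(r)\|g\|_\oo,\qquad r>0.
\end{equation}
Finally, let $\mathscr K=\{(p,q)\in(2,\infty)^2:\frac dp+\frac2q<1\}$. We make the following assumption.

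\begin{enumerate}
\item[{\bf(H)}] There are $K\ge1$, $\oo\in\D$, $(p,q),(p',q')\in\mathscr K$, and functions $1\le\kappa\in L^q([0,T])$, $\kappa'\in L^{q'}([0,T])$, such that the following hold for all $t\in[0,T]$, $x,y\in\R^d$ and $\mu,\nu\in\PP_k$.

\item[$(H_1)$] $\si$ is uniformly continuous in $x$, uniformly in $(t,\mu)$, and
$$|\si|\vee|\si^{-1}|\le K,\qquad \|\nn\si_t(\cdot,\mu)\|_{\tilde L^{p'}}\le\kappa'_t.$$
Moreover, $b=b^{(0)}+b^{(1)}$ with $\|b_t^{(0)}(\cdot,\mu)\|_{\tilde L^p}\le\kappa_t$, $|b^{(1)}_t(0,\delta_0)|\le K$ and
$$|b^{(1)}_t(x,\mu)-b^{(1)}_t(y,\nu)|\le K\{|x-y|+\W_k(\mu,\nu)\}.$$

\item[$(H_2)$] For all $r\in(0,1]$,
\begin{align*}
\|b_t(\cdot,\mu)-b_t(\cdot,\nu)\|_{\tilde L^p}&\le\kappa_t\{\W_k(\mu,\nu)+\|\mu-\nu\|_{var}\},\\
\|\si_t(\cdot,\mu)-\si_t(\cdot,\nu)\|_\oo&\le K\oo(r)\{r^{-1}\W_k(\mu,\nu)+\|\mu-\nu\|_{var}\}.
\end{align*}

\item[$(H_3)$] For $F\in\{b,\si\}$ there are measurable $F^L_t(x,\mu,y)$ and $F^E_t(x,\mu,y)$, the former acting linearly on $\R^d$, with the following property. If $\mu=\L_\xi$ is absolutely continuous, $\vv_n\downarrow0$ and $\|\xi_n-\xi\|_k+\|\L_{\xi_n}-\mu\|_{var}=O(\vv_n)$, then
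$$\frac1{\vv_n}\Big\{F_t(x,\L_{\xi_n})-F_t(x,\mu)-\E[F_t^L(x,\mu,\xi)(\xi_n-\xi)]-(\L_{\xi_n}-\mu)\big(F_t^E(x,\mu,\cdot)\big)\Big\}$$
tends to $0$ locally in Lebesgue measure, as a function of $x$. Moreover,
$$\big\|x\mapsto\|b^L_t(x,\mu,\cdot)\|_{L^{k^*}(\mu)}\big\|_{\tilde L^p}\le\kappa_t,\qquad \|b^E_t(\cdot,\mu,y)\|_{\tilde L^p}\le\kappa_t,$$
and the maps $x\mapsto\si^L_t(x,\mu,\cdot)\in L^{k^*}(\mu)$ and $y\mapsto\si^E_t(\cdot,\mu,y)\in C^\oo$ have $\|\cdot\|_\oo$-norm at most $K$.
\end{enumerate}

Thus the derivative in distribution may have a Lions part $F^L$ and an extrinsic part $F^E$. No continuity is imposed on $b^L$ or $b^E$.

\begin{exa}\label{EX}
(1) If $F_t(x,\cdot)$ is $L$-differentiable, the expansion in $(H_3)$ holds with $F^L=D^LF$ and $F^E=0$. Indeed, let $\L_\xi$ be atomless. Transporting it separately on the cells of a fine partition, we can approximate the law of any pair $(\xi,\xi')$ in $\W_k$ by that of $(\xi,\xi+\phi(\xi))$ with $\L_{\xi+\phi(\xi)}=\L_{\xi'}$. So the expansion along maps implies the expansion along couplings. Since $\oo(r)/r\ge\oo(1)$ on $(0,1]$, the Lipschitz condition for $\W_k$ implies $(H_2)$. In particular, the standing assumption of \cite{HSW} implies {\bf(H)} with $k=2$.

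(2) Let
$$b_t(x,\mu)=(h_t*\mu)(x),\qquad \si_t(x,\mu)=\Sigma\big((g*\mu)(x)\big).$$
Assume that $\|h_t\|_{\tilde L^p}\le\kappa_t$, that $g$ is bounded with $\nn g\in\tilde L^{p'}$ for some $p'>d\vee2$, and that $\Sigma\in C_b^2$ has bounded inverse matrix. Then $g$ is $\alpha$-H\"older with $\alpha=1-d/p'$. By \eqref{mol}, {\bf(H)} holds with $\oo(r)=r^{\alpha/2}$, $b^L=\si^L=0$ and
$$b^E_t(x,\mu,y)=h_t(x-y),\qquad \si^E_t(x,\mu,y)=\nn\Sigma\big((g*\mu)(x)\big)g(x-y).$$
For $d\ge2$ this includes every measurable kernel with $|h_t(x)|\le C|x|^{-s}$ for some $s\in[0,1)$.
\end{exa}

We now construct the weight. Let $X$ solve \eqref{E} and put $\mu_t=\L_{X_t}$. We abbreviate $\si_s=\si_s(\cdot,\mu_s)$, and denote the columns of a matrix by superscripts. Let $J_t$ be the Jacobian at $X_0$ of the decoupled SDE, whose coefficients are $b_t(\cdot,\mu_t)$ and $\si_t(\cdot,\mu_t)$. It exists and is invertible by Lemma \ref{L2} below. Let $\psi_{r,s}$ be the flow from time $r$ to time $s$ of the Lipschitz vector field $b^{(1)}_\cdot(\cdot,\mu_\cdot)$.

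Let $\C$ be the Banach space of measurable pairs $c=(\beta,\gamma):(0,T]\times\R^d\to\R^d\times(\R^d\otimes\R^d)$ with
$$\|c\|=\sup_{t\in(0,T]}\sqrt t\,\Big\{\frac{\|\beta_t\|_{\tilde L^p}}{\kappa_t}+\frac{\|\gamma_t\|_\oo}{\oo(\sqrt t)}\Big\}<\infty.$$
Its elements represent perturbations of drift and noise. For $\eta\in L^k(\Omega\to\R^d,\F_0;\P)$ and $c\in\C$, define
\begin{equation}\label{Z}
\begin{split}
Z_t&=\eta+\int_0^tJ_s^{-1}\Big\{\beta_s-\sum_{i=1}^d\nn_{\gamma_s^i}\si_s^i\Big\}(X_s)\d s+\int_0^tJ_s^{-1}\gamma_s(X_s)\d W_s,\\
v_t(\eta,c)&=J_tZ_t.
\end{split}
\end{equation}
Given $t\in(0,T]$, let $t_n=(1-2^{-n})t$. Put $A^0=0$ and $Z^0=0$. For $n\ge1$ and $s\in[t_n,t]$, put
\begin{gather*}
A^n_s=J_{t_n}^{-1}\gamma_s\big(\psi_{t_n,s}(X_{t_n})\big),\qquad Z^n_s=Z_{t_n}+\int_{t_n}^sA^n_r\d W_r,\\
H^n_s=\int_{t_n}^s\{\si_r(X_r)^{-1}J_r\}^*\d W_r.
\end{gather*}
The weight is the It\^o integral
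\begin{equation}\label{M}
\begin{split}
M_t(\eta,c)&=\int_0^t\<\zeta_s,\d W_s\>,\\
\zeta_s&=\sum_{n\ge1:\,t_n\le s}\frac{\si_s(X_s)^{-1}J_s(Z^n_s-Z^{n-1}_s)+(A^n_s-A^{n-1}_s)^*H^n_s}{t-t_n},
\end{split}
\end{equation}
taken in a version measurable in $t$. The perturbation caused by the distribution variable is determined by the linear system
\begin{equation}\label{LIN}
\begin{split}
\beta_t(x)&=\E\big[b^L_t(x,\mu_t,X_t)v_t(\eta,c)+b^E_t(x,\mu_t,X_t)M_t(\eta,c)\big],\\
\gamma_t(x)&=\E\big[\si^L_t(x,\mu_t,X_t)v_t(\eta,c)+\si^E_t(x,\mu_t,X_t)M_t(\eta,c)\big].
\end{split}
\end{equation}
Let $X^\eta$ denote the solution of \eqref{E} with initial value $X_0+\eta$.

\begin{thm}\label{T1}
Assume {\bf(H)}. There is a constant $C>0$ such that the following hold for all $X_0,\eta\in L^k(\Omega\to\R^d,\F_0;\P)$ and $t\in(0,T]$.
\begin{enumerate}
\item[$(1)$] The SDE \eqref{E} is well-posed for distributions in $\PP_k$, and
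\begin{equation}\label{LIP}
\Big\|\sup_{s\le T}|X^\eta_s-X_s|\Big\|_k+\sqrt t\,\|\L_{X^\eta_t}-\L_{X_t}\|_{var}\le C\|\eta\|_k.
\end{equation}
In particular, $\|P_t^*\mu-P_t^*\nu\|_{var}\le Ct^{-1/2}\W_k(\mu,\nu)$ for all $\mu,\nu\in\PP_k$.

\item[$(2)$] The system \eqref{LIN} has a unique solution $c^\eta=(\beta^\eta,\gamma^\eta)\in\C$. The limit
$$\nn_\eta X=\lim_{\vv\downarrow0}\frac{X^{\vv\eta}-X}\vv$$
exists in $L^k(\Omega\to C([0,T];\R^d);\P)$ and equals $v(\eta,c^\eta)$. With $M_t^\eta=M_t(\eta,c^\eta)$,
$$\Big\|\sup_{s\le T}|\nn_\eta X_s|\Big\|_k+\sqrt t\,\|M^\eta_t\|_k\le C\|\eta\|_k.$$

\item[$(3)$] The law of $X_t$ is differentiable in total variation:
\begin{equation}\label{TV}
\lim_{\|\eta\|_k\to0}\ \sup_{|f|\le1}\frac{|\E f(X^\eta_t)-\E f(X_t)-\E[f(X_t)M^\eta_t]|}{\|\eta\|_k}=0.
\end{equation}
Consequently, $P_tf$ is $L$-differentiable on $\PP_k$ for every $f\in\B_b(\R^d)$. For $\mu=\L_{X_0}$ and $\phi\in L^k(\R^d\to\R^d;\mu)$,
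\begin{equation}\label{BS}
D^I_\phi P_tf(\mu)=\E\big[f(X_t)M_t^{\phi(X_0)}\big],
\end{equation}
\begin{equation}\label{GR}
\|D^LP_tf(\mu)\|_{L^{k^*}(\mu)}\le\frac C{\sqrt t}\,\|f(X_t)-P_tf(\mu)\|_{k^*}.
\end{equation}

\item[$(4)$] Suppose $\si$ is distribution free, and take $\si^L=\si^E=0$. For any $g\in C^1([0,t])$ with $g_0=0$ and $g_t=1$, the weight $M_t^\eta$ in \eqref{TV} and \eqref{BS} may be replaced by
$$\int_0^t\big\<\si_s(X_s)^{-1}\{g_s'\nn_\eta X_s+g_s\beta^\eta_s(X_s)\},\d W_s\big\>.$$
\end{enumerate}
\end{thm}

One might hope that a Lipschitz noise coefficient with bounded continuous Lions derivative is enough. It is not: the condition $\oo\in\D$ cannot be weakened, either in the position variable $x$ or in the interaction variable $y$.

\begin{thm}\label{T2}
Let $\oo$ be any modulus with $\oo\notin\D$. Let $d=1$ and $b=0$.
\begin{enumerate}
\item[$(1)$] There is $V\in C^1_b(\R^3)$ such that $\si_t(x,\mu)=1+V(t,x,\int y\,\mu(\d y))$ satisfies $(H_1)$--$(H_3)$ with this $\oo$, and the following holds. If $\mu^\vv$ is the uniform distribution on $[\vv-\pi,\vv+\pi]$, then
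$$\lim_{\vv\downarrow0}\frac{\|P_T^*\mu^\vv-P_T^*\mu^0\|_{var}}{\W_k(\mu^\vv,\mu^0)}=\infty.$$
Moreover, $P_Tf$ is not intrinsically differentiable at $\mu^0$ for some $f\in C_b(\R)$.

\item[$(2)$] There is a coefficient $\si_t(\mu)$, independent of $x$ and satisfying $(H_1)$--$(H_3)$ with this $\oo$, such that any solutions $X^\vv$ starting from the points $\vv\ge0$ satisfy
$$\lim_{\vv\downarrow0}\vv^{-1}\|X^\vv_T-X^0_T\|_k=\infty.$$
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.} By Example \ref{EX}(1), Theorem \ref{T1} contains the main theorem of \cite{HSW} and removes its condition (C). The formula of \cite{HSW} is the one in (4) with $b^E=0$. Even for distribution free noise, Theorem \ref{T1} dispenses with the uniform continuity used in \cite{W} for $L$-differentiability, the modulus on $b^E$ used in \cite{HW2}, and the conditions on $\nn h_t$ used in \cite{Ren}.

In some technical respects $(H_1)$ is narrower than the hypotheses of those three papers. We take the supremum over balls inside the time integral, use one pair $(p',q')$ for $\nn\si$ instead of finitely many, and take $\si$ to be a square matrix. The critical case $\frac dp+\frac2q=1$ is not treated.

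\paragraph{Remark 2.2.} Assumption {\bf(H)} provides no Malliavin derivative for $Z_t$. However, given $\F_{t_n}$, the variable $Z^n_t-Z^{n-1}_t$ is Gaussian, so one can integrate by parts against it on $[t_n,t]$. The resulting terms are almost orthogonal, which explains the square in the Dini condition.

Freezing coefficients shortly before the terminal time is an idea of Fournier and Printems \cite{FP}. Balancing the error of an approximation against the size of its weight is in the spirit of Bally and Caramellino \cite{BC}. For smooth classical SDEs, weights for a parameter in the noise were studied by Gobet and Munos \cite{GM}. The combination of Zvonkin's transform \cite{Zv} with the flow of the regular drift is taken from \cite{HSW}.

\section{Proof of Theorem \ref{T1}}

In this section $C$ denotes constants depending only on $d,k,T$, the data in {\bf(H)} and the exponents in use. The constant $\delta\in(0,\frac12]$ is small and depends only on $d,p,q,p',q'$. For $j\ge2$ put $[\xi]_j=\{\E(|\xi|^j|\F_0)\}^{1/j}$. For $c=(\beta,\gamma)\in\C$ put
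\begin{align*}
I_t(c)&=\Big(\int_0^t\big(\sqrt s\,\|\beta_s\|_{\tilde L^p}\big)^q\d s\Big)^{1/q}+\Big(\int_0^t\|\gamma_s\|_\infty^2\d s\Big)^{1/2},\\
S_t(c)&=\sup_{s\le t}\sqrt s\,\|\gamma_s\|_\oo.
\end{align*}
Since $\oo\in\D$, the function $\ell_s=\oo(\sqrt s)/\sqrt s$ belongs to $L^2([0,T])$. Hence $I_T(c)+S_T(c)\le C\|c\|$.

\subsection{Perturbations of the decoupled SDE}

Let $\A$ be the class of distribution free pairs $(b,\si)$ satisfying $(H_1)$, except that $\sup_t|b^{(1)}_t(0)|$ is only required to be finite. No constant $C$ below depends on this supremum. In this subsection and the next we study
\begin{equation}\label{D}
\d X_t=b_t(X_t)\d t+\si_t(X_t)\d W_t,\qquad X_0\in L^k(\Omega\to\R^d,\F_0;\P),
\end{equation}
for $(b,\si)\in\A$. The objects $J,Z,v,M$ are those built from this equation. The results hold for every value of $K$ and for every initial time.

Write $\|g\|_{\tilde L^p_q}=\sup_z(\int_0^T\|1_{B(z,1)}g_t\|_{L^p}^q\d t)^{1/q}$. We use two facts from \cite[Theorems 1.1, 3.1 and Section 4]{XXZZ}. Suppose that $\si,\si^{-1}$ are bounded, $\si$ is uniformly continuous in $x$ uniformly in $t$, $\nn\si\in\tilde L^{p'}_{q'}$ and $b\in\tilde L^p_q$. Then the following hold, with constants depending only on these bounds and the modulus of continuity.
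\begin{enumerate}
\item[(a)] Equation \eqref{D} has a unique strong solution. If $\bar p,\bar q\in(1,\infty)$ and $\frac d{\bar p}+\frac2{\bar q}<2$, then
$$\E\Big(\int_r^s|g_u(X_u)|\d u\Big|\F_r\Big)\le C\|1_{[r,s]}g\|_{\tilde L^{\bar p}_{\bar q}}.$$
\item[(b)] For $\lambda\ge1$, the equation $(\partial_t+\frac12\mathrm{tr}(\si\si^*\nn^2)+\nn_b-\lambda)u=-b$, $u_T=0$, has a solution such that, for $0\le\alpha<2-\frac2q$,
$$\lambda^{1-\frac\alpha2-\frac1q}\sup_t\|u_t\|_{\tilde H^{\alpha,p}}+\|\partial_tu\|_{\tilde L^p_q}+\|\nn^2u\|_{\tilde L^p_q}\le C.$$
Here $\tilde H^{\alpha,p}$ is the uniformly local Bessel potential space. It\^o's formula applies to $u$ along the solution of any SDE as in (a).
\end{enumerate}

Fix $(b,\si)\in\A$, and let $\Psi_t$ be the flow of $b^{(1)}_t*\varrho$ with $\Psi_0=\Id$. We call $g\ge0$ \emph{controlled} if
$$g_t\circ\Psi_t\le g'_t+g''_t\quad\text{with}\quad\|g'\|_{\tilde L^p_q}+\|g''\|_{\tilde L^{p'}_{q'}}\le C.$$
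We call $(b',\si')\in\A$ \emph{near} $(b,\si)$ if $\|b'^{(1)}-b^{(1)}\|_\infty\le1$.

\begin{lem}\label{L1}
Equation \eqref{D} is well-posed, and $\E\sup_t|X_t|^k<\infty$. Let $X'$ be a solution for a pair $(b',\si')$ near $(b,\si)$.
\begin{enumerate}
\item[$(1)$] For $\bar p,\bar q$ as in {\rm(a)},
\begin{equation}\label{KRY}
\Big[\int_r^s|g_u(X'_u)|\d u\Big]_j\le C\|1_{[r,s]}\,g\circ\Psi\|_{\tilde L^{\bar p}_{\bar q}}\le C\|g\|_{L^{\bar q}([r,s];\tilde L^{\bar p})}.
\end{equation}
For controlled $g$ and $c=(\beta,\gamma)\in\C$,
\begin{gather}
\Big[\Big(\int_r^sg_u(X'_u)^2\d u\Big)^{1/2}\Big]_j\le C(s-r)^\delta,\qquad
\Big[\exp\int_0^Tg_u(X'_u)^2\d u\Big]_j\le C,\label{KH}\\
\Big[\int_0^t(|\beta_s|+|\gamma_s|g_s)(X'_s)\d s\Big]_j\le CI_t(c).\label{BG}
\end{gather}
If $\|c\|\le1$, the integrand in \eqref{BG} is bounded by $C$ in $L^{1+\delta}(\d s\times\P)$. Moreover,
\begin{equation}\label{FL}
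[X_s-\psi_{r,s}(X_r)]_j\le C\sqrt{s-r}.
\end{equation}

\item[$(2)$] There is $\lambda_0\geq1$ such that for each $\lambda\ge\lambda_0$ there are $C^1$-diffeomorphisms $\Theta_t=(\Id+u_t)\circ\Psi_t^{-1}$ with the following properties, uniformly in $\lambda$. We have $|\nn u|\le\frac12\wedge C\lambda^{-\delta}$. The matrices $\nn\Theta_t$ and $\nn(\Theta_t^{-1})$ are bounded and $\delta$-H\"older in $x$, and $|\nn^2\Theta|$ is controlled. With $(\beta,\gamma)=(b'-b,\si'-\si)$, the process $Y'_t=\Theta_t(X'_t)$ satisfies
\begin{equation}\label{ZV}
\d Y'_t=\{\tilde b_t(Y'_t)+\bp_t(X'_t)\}\d t+\{\tilde\si_t(Y'_t)+\bq_t(X'_t)\}\d W_t,
\end{equation}
where $\tilde b$ is $C^1$ in $x$ with $|\nn\tilde b|\le C\lambda^{1-\delta}$, and
$$\tilde\si=(\nn\Theta\,\si)\circ\Theta^{-1},\qquad
\bp=\nn\Theta\,\beta+\frac12\sum_i\nn^2\Theta(\gamma^i,\si^i+\si'^i),\qquad \bq=\nn\Theta\,\gamma.$$
For a.e.\ $t$, $\tilde\si_t$ is a.e.\ differentiable. There is a controlled $g$ such that
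\begin{equation}\label{MO}
|\tilde\si_t(y)-\tilde\si_t(\Theta_t(x))|\le g_t(x)|y-\Theta_t(x)|,\qquad x,y\in\R^d.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first two derivatives of $\Psi_t$ and $\Psi_t^{-1}$ are bounded by $C$, and so is $b^{(1)}-b^{(1)}*\varrho$. In particular, composition with $\Psi_t$ changes an $\tilde L^p$-norm by at most a constant factor. By It\^o's formula, the equation for $X'$ is equivalent to an SDE for $\bar X'_t=\Psi_t^{-1}(X'_t)$ with coefficients
$$\bar b'=\Big\{\nn(\Psi^{-1})(b'-b^{(1)}*\varrho)+\frac12\sum_i\nn^2(\Psi^{-1})(\si'^i,\si'^i)\Big\}\circ\Psi,\qquad
\bar\si'=\{\nn(\Psi^{-1})\si'\}\circ\Psi.$$
Facts (a) and (b) apply to these coefficients. This gives well-posedness.

Recall Khasminskii's lemma: if $\xi\ge0$ is adapted and $\E(\int_u^s\xi|\F_u)\le N$ for all $u\in[r,s]$, then $\E((\int_r^s\xi)^j|\F_r)\le j!N^j$. Together with (a), it gives \eqref{KRY}. Applying it to $g^2$, with H\"older's inequality in time, gives \eqref{KH}; for the exponential moment we split $[0,T]$ into short intervals.

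Choose $q_0$ with $\frac1q+\frac12<\frac1{q_0}<1-\frac d{2p}$. H\"older's inequality gives $\|\beta\|_{L^{q_0}([0,t];\tilde L^p)}\le CI_t(c)$. So \eqref{BG} follows from \eqref{KRY}, \eqref{KH} and the Cauchy--Schwarz inequality. The $L^{1+\delta}$ bound follows from \eqref{KRY} too, since $|\gamma_s|\le Cs^{-1/2}$ and all inequalities between exponents are strict.

By Gronwall's lemma,
$$|X_s-\psi_{r,s}(X_r)|\le C\sup_{s'\in[r,s]}\Big|\int_r^{s'}b^{(0)}_u(X_u)\d u+\int_r^{s'}\si_u(X_u)\d W_u\Big|.$$
With \eqref{KH}, this proves \eqref{FL} and the moment bound.

(2) Let $u$ be given by (b) for $(\bar b,\bar\si)$. Taking $\alpha\in(1+\frac dp,2-\frac2q)$, Sobolev's embedding gives $\sup_t\|u_t\|_{C^{1+\delta}}\le C\lambda^{-\delta}$. This yields the properties of $\Theta$. It\^o's formula gives \eqref{ZV} with $\tilde b=\lambda u\circ(\Id+u)^{-1}$.

The function $\Xi=\nn\Theta\,\si$ is bounded, and $|\nn\Xi|$ is controlled. Take $m\in(d,p\wedge p')$. Functions in $W^{1,m}_{loc}$ are a.e.\ differentiable, and Morrey's inequality (see \cite{EG}) gives
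$$|\Xi_t(x')-\Xi_t(x)|\le C|x'-x|\big\{1+(\mathcal M|\nn\Xi_t|^m(x))^{1/m}\big\},$$
where $\mathcal M$ is the maximal function over balls of radius at most one. The expression in braces is controlled, by the maximal inequality in $L^{p/m}$ and $L^{p'/m}$ and because $\Psi_t$ is bi-Lipschitz. This proves \eqref{MO}.
\end{proof}

By \eqref{KRY}, $\L_{X_t}$ is absolutely continuous for a.e.\ $t$. We shall often work in the following setting.
\begin{enumerate}
\item[{\bf(S)}] $\vv_n\downarrow0$, $(b^n,\si^n)=(b,\si)+\vv_nc^n\in\A$ with $c^n=(\beta^n,\gamma^n)$, and
$$\sup_n(\|c^n\|+\|\eta_n\|_k)<\infty,\qquad\|b^{n,(1)}-b^{(1)}\|_\infty+\|\si^n-\si\|_\infty\to0.$$
The process $X^n$ is the solution for $(b^n,\si^n)$ starting from $X_0+\vv_n\eta_n$.
\end{enumerate}
We call {\bf(S)} \emph{compact} if, for a.e.\ $t$, the set $\{\beta^n_t\}_n$ is relatively compact for local convergence in Lebesgue measure.

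\begin{lem}\label{L2}
\begin{enumerate}
\item[$(1)$] The Jacobian $J$ exists and is invertible, and
\begin{gather*}
\Big[\sup_t(|J_t|+|J_t^{-1}|)\Big]_j\le C,\qquad[J_s^{-1}-J_r^{-1}]_j\le C|s-r|^\delta,\\
\Big[\sup_{s\le t}(|Z_s|+|v_s(\eta,c)|)\Big]_j\le C(|\eta|+I_t(c)).
\end{gather*}
\item[$(2)$] Let $(b',\si')=(b,\si)+c\in\A$, with $c\in\C$ and $b'^{(1)}-b^{(1)}$ bounded. The corresponding solution $X'$ starting from $X_0+\eta$ satisfies
$$\Big[\sup_{s\le t}|X'_s-X_s|\Big]_j\le C(|\eta|+I_t(c)).$$
\item[$(3)$] If {\bf(S)} is compact, then
$$R_n=\sup_t\big|\vv_n^{-1}(X^n_t-X_t)-v_t(\eta_n,c^n)\big|$$
is bounded in $L^k$ and tends to $0$ in probability. If $\eta_n$ does not depend on $n$, then $R_n\to0$ in $L^k$.
\item[$(4)$] Let $h$ be bounded and progressively measurable. Let $X^\vv$ solve \eqref{D} with $\d W_t+\vv h_t\d t$ in place of $\d W_t$. Then, in every $L^j$,
$$\lim_{\vv\downarrow0}\frac{X^\vv_t-X_t}\vv=J_t\int_0^tJ_s^{-1}\si_s(X_s)h_s\d s.$$
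\end{enumerate}
\end{lem}

\begin{proof}
Take $\lambda=\lambda_0$ until step (e), and put $Y=\Theta(X)$.

(a) \emph{Linear equations.} Consider
\begin{equation}\label{W}
\d w=(G^0w+\bp)\d t+\sum_{i=1}^d(G^iw+\bq^i)\d W^i,
\end{equation}
where the coefficients are adapted, $|G^0|\le C$, and $|G^i|\le g(X)$ for $i\geq1$ with a controlled $g$. Let $U$ solve the homogeneous matrix equation, with $U_0$ and $U_0^{-1}$ bounded. By It\^o's formula, the squared length of a column of $U$ or of $(U^{-1})^*$ is its initial value times $\exp(\int a\,\d s+\int\<a',\d W\>)$, where $|a|+|a'|^2\le C(1+g(X)^2)$. So \eqref{KH} gives $[\sup_t(|U_t|+|U_t^{-1}|)]_j\le C$. By variation of constants,
\begin{equation}\label{VC}
w_t=U_t\Big\{U_0^{-1}w_0+\int_0^tU^{-1}\Big(\bp-\sum_{i\ge1}G^i\bq^i\Big)\d s+\int_0^tU^{-1}\bq\,\d W\Big\}.
\end{equation}
The H\"older and BDG inequalities then yield
\begin{equation}\label{WE}
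\Big[\sup_{s\le t}|w_s|\Big]_j\le C|w_0|+C\Big[\int_0^t|\bp|\d s+\Big(\int_0^t|\bq|^2\d s\Big)^{1/2}\Big]_{2j}.
\end{equation}

(b) \emph{The process $v$.} From now on let $G^0=\nn\tilde b(Y)$, $G^i=\nn\tilde\si^i(Y)$ and $U_0=\nn\Theta_0(X_0)$. Define $J=\nn\Theta(X)^{-1}U$; step (e) identifies it with the Jacobian. The first and third estimates in (1) follow from (a) and \eqref{BG}.

The chain rule gives
$$G^i(\nn\Theta\,\gamma^i)(X)=\{\nn^2\Theta(\gamma^i,\si^i)+\nn\Theta\,\nn_{\gamma^i}\si^i\}(X).$$
Comparing \eqref{VC} with \eqref{Z}, we see that $\bar w=\nn\Theta(X)v(\eta,c)$ solves \eqref{W} with $\bar w_0=U_0\eta$ and forcing terms
\begin{equation}\label{PQ}
\bar\bp=\Big\{\nn\Theta\,\beta+\sum_i\nn^2\Theta(\gamma^i,\si^i)\Big\}(X),\qquad\bar\bq=(\nn\Theta\,\gamma)(X).
\end{equation}

(c) \emph{Proof of (2).} Suppose first that the two pairs are near. Put $\Delta=Y'-Y$ and $\tilde\si^0=\tilde b$. For $0\le i\le d$ let
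\begin{equation}\label{GG}
G'^i=G^i+1_{\{\Delta\ne0\}}|\Delta|^{-2}\{\tilde\si^i(Y')-\tilde\si^i(Y)-G^i\Delta\}\Delta^*.
\end{equation}
By \eqref{MO} these matrices obey the bounds in (a). By \eqref{ZV}, $\Delta$ solves \eqref{W} with coefficients $G'^i$ and forcing terms $\bp(X'),\bq(X')$. So (2) follows from \eqref{WE} and \eqref{BG}.

In general, take an integer $N\ge\|b'^{(1)}-b^{(1)}\|_\infty$. Apply the near case successively along the pairs $(b+\frac iN\beta,\si)$, $0\le i\le N$, and then change $\si$ and the initial value. The bounds add up to the one claimed.

(d) \emph{Proof of (3).} By (2), $\sup_t|X^n_t-X_t|\to0$ in probability. The process $w^n=\vv_n^{-1}(\Theta(X^n)-Y)$ solves \eqref{W} with coefficients $G^{n,i}$ as in \eqref{GG} and forcing terms $\bp^n(X^n),\bq^n(X^n)$, where
$$\bp^n=\nn\Theta\,\beta^n+\frac12\sum_i\nn^2\Theta(\gamma^{n,i},\si^i+\si^{n,i}),\qquad\bq^n=\nn\Theta\,\gamma^n.$$
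Let $\bar w^n,\bar\bp^n,\bar\bq^n$ be as in (b) for $(\eta_n,c^n)$. We claim that, in probability,
\begin{equation}\label{CL}
\int_0^T\Big\{\sum_{i=0}^d|G^{n,i}-G^i|^2+|\bq^n(X^n)-\bar\bq^n|^2+|\bp^n(X^n)-\bar\bp^n|\Big\}\d t\to0.
\end{equation}
For the first term, $\tilde\si^i_t$ is differentiable at $Y_t$ for a.e.\ $(t,\text{sample point})$, and the integrand is dominated by $C(1+g(X)^2)$. For the second, we use the H\"older continuity of $\nn\Theta$ and $\|\gamma^n_t\|_\oo\le C\ell_t$.

For the third term, $\int|\bp^n(X)-\bar\bp^n|\d t\to0$ because $\|\si^n-\si\|_\infty\to0$. It remains to show that $\E\int|\bp^n(X^n)-\bp^n(X)|\d t\to0$. Let $\bp^{n,R}$ be $\bp^n$ truncated componentwise at level $R$ and set to zero outside $B(0,R)$. By the $L^{1+\delta}$ bound of Lemma \ref{L1} and the tightness of $\sup_t|X^n_t|$, replacing $\bp^n$ by $\bp^{n,R}$ causes an error which is small for large $R$, uniformly in $n$.

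By the compactness of {\bf(S)} and the Arzel\`a--Ascoli theorem, $\{\bp^{n,R}_t\}_n$ is relatively compact in $L^p$ for a.e.\ $t$. Hence
$$\lim_{r\to0}\sup_n\|\bp^{n,R}_t*\varrho_r-\bp^{n,R}_t\|_{L^p}=0\quad\text{for a.e. }t.$$
By dominated convergence and \eqref{KRY}, we may replace $\bp^{n,R}$ by $\bp^{n,R}*\varrho_r$, again with a uniformly small error. The latter functions are bounded and Lipschitz uniformly in $n$, so \eqref{CL} follows.

The integrals in \eqref{CL} have bounded moments of all orders, so they tend to $0$ in every $L^j$. The difference $w^n-\bar w^n$ solves \eqref{W} with coefficients $G^{n,i}$ and forcing terms
$$(G^{n,0}-G^0)\bar w^n+\bp^n(X^n)-\bar\bp^n,\qquad (G^{n,i}-G^i)\bar w^n+\bq^{n,i}(X^n)-\bar\bq^{n,i}.$$
Its initial value is at most $C|\eta_n|(1\wedge|\vv_n\eta_n|^\delta)$. Dividing by the $\F_0$-measurable variable $1+|\eta_n|$ and using \eqref{WE}, we get $\sup_t|w^n_t-\bar w^n_t|/(1+|\eta_n|)\to0$ in every $L^j$. Since $\nn(\Theta^{-1})$ is bounded and H\"older, the same holds for $R_n/(1+|\eta_n|)$. Also $[R_n]_j\le C(1+|\eta_n|)$ by (1) and (2), where now $C$ depends on the bounds in {\bf(S)}. This proves (3).

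(e) \emph{The remaining assertions.} In (4), the solution exists by Girsanov's theorem. The process $\vv^{-1}(\Theta(X^\vv)-Y)$ solves \eqref{W} with coefficients as in \eqref{GG}, with $\bq=0$, and with the bounded forcing term $\bp=\tilde\si(\Theta(X^\vv))h$. The argument of (d) and \eqref{VC} give (4).

Assertion (3) with $c^n=0$ shows that $J$ is the Jacobian. In particular, it does not depend on $\lambda$. Given $r<s$, take $\lambda=\lambda_0+(s-r)^{-1}$. The corresponding $U=\nn\Theta(X)J$ has bounded moments and solves the homogeneous equation with $|G^0|\le C\lambda^{1-\delta}$. So \eqref{KH} gives $[U_s-U_r]_j\le C(s-r)^\delta$. With $\bar X=\Psi^{-1}(X)$,
$$J_t=\nn\Psi_t(\bar X_t)\{I+\nn u_t(\bar X_t)\}^{-1}U_t.$$
Here $\nn\Psi$ is Lipschitz in $(t,x)$, $[\bar X_s-\bar X_r]_j\le C\sqrt{s-r}$, and $|\nn u|\le C(s-r)^\delta$. Therefore $[J_s-J_r]_j\le C(s-r)^\delta$, and the same bound follows for $J^{-1}$.
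\end{proof}

\subsection{Bismut formula for the decoupled SDE}

We start with an integration by parts formula, proved by Bismut's perturbation method.

\begin{lem}\label{L3}
Let $0\le r<t$ and $N=N_0+\int_r^t\<B_s,\d W_s\>$, where $N_0\in L^k$ and the whole path $(B_s)_{s\in[r,t]}$ are $\F_r$-measurable. Let $h$ be progressively measurable, and assume that $\int_r^t(|B_s|^2+|h_s|^2)\d s$ has moments of all orders. Then for $f\in C^1_b(\R^d)$,
\begin{align*}
&\E\Big[N\Big\<\nn f(X_t),J_t\int_r^tJ_s^{-1}\si_s(X_s)h_s\d s\Big\>\Big]\\
&\qquad=\E\Big[f(X_t)\Big\{N\int_r^t\<h_s,\d W_s\>-\int_r^t\<B_s,h_s\>\d s\Big\}\Big].
\end{align*}
\end{lem}

\begin{proof}
By truncation we may assume that $N_0,B,h$ are bounded. Put $h=0$ outside $[r,t]$, and let
$$Q_\vv=\exp\Big(-\vv\int_r^t\<h_s,\d W_s\>-\frac{\vv^2}2\int_r^t|h_s|^2\d s\Big).$$
Under $Q_\vv\P$, the process $W+\vv\int_0^\cdot h_s\d s$ is an $\{\F_s\}$-Brownian motion, and $Q_\vv\P=\P$ on $\F_r$. The pair $(X_t,N)$ is a measurable function of $(X_r,N_0,B)$ and the Brownian increments after time $r$. Hence, with $X^\vv$ as in Lemma \ref{L2}(4),
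$$\E\Big[Q_\vv f(X^\vv_t)\Big(N+\vv\int_r^t\<B_s,h_s\>\d s\Big)\Big]=\E[f(X_t)N].$$
Differentiating at $\vv=0$ proves the lemma.
\end{proof}

A bounded sequence $(c^n)$ in $\C$ is called \emph{null} if $c^n_t\to0$ locally in measure for a.e.\ $t$. The next lemma is the key step.

\begin{lem}\label{L4}
Let $t\in(0,T]$, and put $\Upsilon=t^{-1/2}\{|\eta|+I_t(c)+S_t(c)\}$.
\begin{enumerate}
\item[$(1)$] There are numbers $\bar e_m\to0$, depending only on $\oo,\delta,T$, such that
\begin{equation}\label{MB}
[M_t(\eta,c)]_j\le C\Upsilon,\qquad\Big[\int_{t_m}^t\<\zeta_s,\d W_s\>\Big]_j\le C\bar e_m\Upsilon.
\end{equation}
\item[$(2)$] For $f\in C^1_b(\R^d)$,
\begin{equation}\label{IBP}
\E\<\nn f(X_t),v_t(\eta,c)\>=\E[f(X_t)M_t(\eta,c)].
\end{equation}
\item[$(3)$] If $(c^n)$ is null, then $\sup_s|v_s(0,c^n)|$ and $M_t(0,c^n)$ tend to $0$ in every $L^j$.
\end{enumerate}
\end{lem}

\begin{proof}
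(1) Put $\tau_n=t-t_n=2^{-n}t$ and $e_n=\oo(\sqrt{2^{-n}T})+2^{-n\delta}$ for $n\ge0$. Then $e_n$ decreases, $e_0\geq1$, and $\sum_ne_n^2<\infty$ because $\oo\in\D$.

Let $n\ge1$ and $s\in[t_n,t]$. As $s\ge t/2$, we have $\|\gamma_s\|_\oo\le\sqrt2\,\Upsilon$. Lemma \ref{L2}(1), \eqref{FL} and the inequality $\oo(ar)\le(1+a)\oo(r)$ give
$$[J_s^{-1}\gamma_s(X_s)-A^n_s]_j\le Ce_n\Upsilon.$$
Next, $\|\beta\|_{L^q([t/2,t];\tilde L^p)}\le\sqrt{2/t}\,I_t(c)$. So the Cauchy--Schwarz inequality and \eqref{KH} give
$$\Big[\int_{t_n}^t|J_r^{-1}|(|\beta_r|+|\gamma_r||\nn\si_r|)(X_r)\d r\Big]_j\le C\tau_n^{\frac12+\delta}\Upsilon.$$
By the BDG inequality, it follows that
\begin{equation}\label{ZN}
[Z_s-Z^n_s]_j\le C\sqrt{\tau_n}\,e_n\Upsilon.
\end{equation}
Consequently, for all $n\ge1$ and $s\in[t_n,t]$,
$$[Z^n_s-Z^{n-1}_s]_j\le C\sqrt{\tau_n}\,e_{n-1}\Upsilon,\qquad[A^n_s-A^{n-1}_s]_j\le Ce_{n-1}\Upsilon,\qquad[H^n_s]_j\le C\sqrt{\tau_n}.$$
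For $n=1$ we have used here $[Z_s]_j\le C\sqrt t\,\Upsilon$ and $[A^1_s]_j\le C\Upsilon$. Thus the $n$-th summand of $\zeta_s$ has $[\cdot]_j$-norm at most $C\tau_n^{-1/2}e_{n-1}\Upsilon$. Therefore
$$\int_{t_m}^{t_{m+1}}[\zeta_s]_j^2\d s\le C\Upsilon^2a_m^2,\qquad a_m:=\sum_{n=1}^m2^{(n-m)/2}e_{n-1}.$$
Young's convolution inequality gives $\sum_ma_m^2\le C\sum_ne_n^2<\infty$. By the BDG and Minkowski inequalities, \eqref{MB} holds with $\bar e_m=(\sum_{l\ge m}a_l^2)^{1/2}$. The same bounds hold when $\zeta$ is replaced by a partial sum of its series.

(2) Fix $n\ge1$, and let $N_s=Z^n_s-Z^{n-1}_s$ and $B_s=A^n_s-A^{n-1}_s$. Then $N_t=N_{t_n}+\int_{t_n}^tB_s\d W_s$, and both $N_{t_n}$ and the path $B$ are $\F_{t_n}$-measurable. Apply Lemma \ref{L3} on $[t_n,t]$ to the $i$-th component of $N_t$, with $h_s$ the $i$-th column of $\si_s(X_s)^{-1}J_s$. Summing over $i$ gives
$$\tau_n\E\<\nn f(X_t),J_tN_t\>=\E\Big[f(X_t)\Big\{\<N_t,H^n_t\>-\int_{t_n}^t\mathrm{tr}\big(B_s\si_s(X_s)^{-1}J_s\big)\d s\Big\}\Big].$$
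By It\^o's product rule, the expression in braces equals
$$\int_{t_n}^t\big\<\si_s(X_s)^{-1}J_sN_s+B_s^*H^n_s,\d W_s\big\>.$$
Divide by $\tau_n$ and sum over $n\le m$. The left side becomes $\E\<\nn f(X_t),J_tZ^m_t\>$. The right side contains the $m$-th partial sum of $\zeta$, which agrees with $\zeta$ before time $t_m$. Letting $m\to\infty$ and using \eqref{ZN} and \eqref{MB}, we obtain \eqref{IBP}.

(3) By equicontinuity, $\gamma^n_s\to0$ pointwise for a.e.\ $s$, and $|\gamma^n_s|\le C\ell_s$. Also $\beta^n_s(X_s)\to0$ in $L^1(\d s\times\P)$, by the $L^{1+\delta}$ bound of Lemma \ref{L1}. Hence $\sup_s|Z_s|$ and each $\int_{t_m}^t|A^m_s|^2\d s$ tend to $0$ in probability. Their moments are bounded, so they tend to $0$ in every $L^j$. This proves the claim for $v$. On $[0,t_m]$ the series for $\zeta$ is finite, so $\int_0^{t_m}\<\zeta_s,\d W_s\>\to0$ for each $m$. The rest of $M_t$ is uniformly small by \eqref{MB}.
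\end{proof}

Let $\Gamma_t(\eta,c)$ be the finite signed measure $f\mapsto\E[f(X_t)M_t(\eta,c)]$.

\begin{lem}\label{L5}
Let $t\in(0,T]$.
\begin{enumerate}
\item[$(1)$] In Lemma $\ref{L2}(2)$, assume also that $|\si'-\si|\le\frac1{2K}$ on $[0,t]\times\R^d$. Then
$$\sqrt t\,\|\L_{X'_t}-\L_{X_t}\|_{var}\le C\{\|\eta\|_k+I_t(c)+S_t(c)\}.$$
\item[$(2)$] Under {\bf(S)}, the measures $\Delta^n_t=\vv_n^{-1}(\L_{X^n_t}-\L_{X_t})$ form a relatively compact set for $\|\cdot\|_{var}$. If {\bf(S)} is compact, then $\|\Delta^n_t-\Gamma_t(\eta_n,c^n)\|_{var}\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $c=0$ after time $t$. For $a\in[0,1]$, the pair $(b,\si)+ac$ belongs to $\A$ with $2K$ in place of $K$. Let $X^a$ be its solution starting from $X_0+a\eta$, and let $\Gamma^a$ be the measure $\Gamma_t(\eta,c)$ built from $X^a$. For $f\in C^1_b$, the function $a\mapsto\E f(X^a_t)$ is Lipschitz by Lemma \ref{L2}(2). By Lemma \ref{L2}(3) and \eqref{IBP}, its right derivative is $\Gamma^a(f)$. Thus
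\begin{equation}\label{AV}
(\L_{X'_t}-\L_{X_t})(f)=\int_0^1\Gamma^a(f)\d a.
\end{equation}
A monotone class argument extends this to $f\in\B_b(\R^d)$, and (1) follows from \eqref{MB}.

(2) Constants may now depend on $t$ and on the bounds in {\bf(S)}. For large $n$, \eqref{AV} gives $\Delta^n_t=\int_0^1\Gamma^{n,a}\d a$. Here $\Gamma^{n,a}$ is the measure $\Gamma_t(\eta_n,c^n)$ built from the solution $X^{n,a}$ for $(b,\si)+a\vv_nc^n$ starting from $X_0+a\vv_n\eta_n$. Let $\zeta^{n,a}$ be the corresponding integrand in \eqref{M}.

Fix $m$. Let $\Pi$ and $\Pi^{n,a}$ be the transition kernels of $X$ and $X^{n,a}$ from time $t_m$ to time $t$. Assertion (1), applied with initial time $t_m$, gives
$$\|\Pi(x,\cdot)-\Pi(y,\cdot)\|_{var}\le C_m|x-y|,\qquad\|\Pi^{n,a}(x,\cdot)-\Pi(x,\cdot)\|_{var}\le C_m\vv_n.$$
The signed measures
$$\pi^{n,a}(f)=\E\Big[f(X^{n,a}_{t_m})\int_0^{t_m}\<\zeta^{n,a}_s,\d W_s\>\Big]$$
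are uniformly bounded and tight, since the weights and the $X^{n,a}_{t_m}$ are bounded in $L^k$ with $k>1$. As $x\mapsto\Pi(x,\cdot)$ is Lipschitz, discretizing a large ball shows that $\{\pi^{n,a}\Pi\}_{n,a}$ is totally bounded. So its closed convex hull $\mathcal K_m$ is compact.

By the Markov property and \eqref{MB},
$$\|\Gamma^{n,a}-\pi^{n,a}\Pi\|_{var}\le C\bar e_m+C_m\vv_n.$$
The set of measures within this distance of $\mathcal K_m$ is convex and weakly closed. Hence it also contains the average $\Delta^n_t$. Letting $n\to\infty$ and then $m\to\infty$ shows that $\{\Delta^n_t\}$ is totally bounded. The same holds for $\Gamma^{n,0}=\Gamma_t(\eta_n,c^n)$.

If {\bf(S)} is compact, Lemma \ref{L2}(3) and \eqref{IBP} give $(\Delta^n_t-\Gamma^{n,0})(f)\to0$ for all $f\in C^\infty_0(\R^d)$. So $0$ is the only limit point of this relatively compact sequence.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(1)}

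The term $S_t(c)$ in the above estimates is not an integral in time, so Gronwall's lemma does not apply to it. The next lemma shows that it can be absorbed.

\begin{lem}\label{L6}
For any $K_1\ge1$ and $\vv\in(0,1)$ there are $\theta\in(0,\vv]$, $\lambda>0$ and $C'>0$ with the following property. Let $w,m$ be nonnegative functions on $(0,T]$ with
$$\rho:=\sup_t\e^{-\lambda t}(w_t+\theta\sqrt t\,m_t)<\infty.$$
Suppose that $c=(\beta,\gamma)$ satisfies, for all $t\in(0,T]$ and $r\in(0,1]$,
\begin{equation}\label{WM}
\|\beta_t\|_{\tilde L^p}\le\kappa_t(w_t+m_t),\qquad\|\gamma_t\|_\oo\le K_1\oo(r)(r^{-1}w_t+m_t).
\end{equation}
Then $\|c\|\le C'\rho$, and $I_t(c)+\theta S_t(c)\le\vv\e^{\lambda t}\rho$ for all $t\in(0,T]$.
\end{lem}

\begin{proof}
Taking $r=\theta$ gives $\theta S_t(c)\le K_1\oo(\theta)(\sqrt T+1)\e^{\lambda t}\rho$. Fix $\theta\le\vv$ so that this is at most $\frac\vv2\e^{\lambda t}\rho$. Taking $r=\sqrt{s/T}$ gives
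$$\sqrt s\,\|\beta_s\|_{\tilde L^p}\le C_\theta\kappa_s\e^{\lambda s}\rho,\qquad\|\gamma_s\|_\oo\le C_\theta\ell_s\e^{\lambda s}\rho,$$
with $C_\theta$ independent of $\lambda$. This bounds $\|c\|$, and it shows that
$$\e^{-\lambda t}I_t(c)\le C_\theta\rho\Big\{\Big(\int_0^t\kappa_s^q\e^{-q\lambda(t-s)}\d s\Big)^{1/q}+\Big(\int_0^t\ell_s^2\e^{-2\lambda(t-s)}\d s\Big)^{1/2}\Big\}.$$
Since $\kappa^q$ and $\ell^2$ are integrable, the expression in braces tends to $0$ uniformly in $t$ as $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T1}(1)$]
With $\theta,\lambda$ from Lemma \ref{L6} for $K_1=K$, the space $C([0,T];\PP_k)$ is complete under
$$\rho(\mu,\nu)=\sup_t\e^{-\lambda t}\{\W_k(\mu_t,\nu_t)+\theta\sqrt t\,\|\mu_t-\nu_t\|_{var}\}.$$
For a flow $\mu$ in this space, the pair $(b_t(\cdot,\mu_t),\si_t(\cdot,\mu_t))$ belongs to $\A$. Let $\Phi^{X_0}(\mu)$ be the flow of laws of its solution starting from $X_0$. For two flows $\mu,\nu$, the difference $c$ of the two pairs satisfies \eqref{WM}, by $(H_2)$, with $w_t=\W_k(\mu_t,\nu_t)$ and $m_t=\|\mu_t-\nu_t\|_{var}$. We claim that
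\begin{equation}\label{CON}
\rho\big(\Phi^{X_0}(\mu),\Phi^{X_0+\eta}(\nu)\big)\le C\|\eta\|_k+C\vv\rho(\mu,\nu),
\end{equation}
with $C$ independent of $\vv$.

The $\W_k$ part follows from Lemmas \ref{L2}(2) and \ref{L6}. For the variation part, note that by $(H_2)$,
\begin{equation}\label{SM}
\W_k(\mu_s,\nu_s)\le r\leq1\quad\Longrightarrow\quad\|\si_s(\cdot,\mu_s)-\si_s(\cdot,\nu_s)\|_\infty\le3K\oo(r).
\end{equation}
Fix $r_0\in(0,1]$ with $3K\oo(r_0)\le\frac1{2K}$. If $\sup_{s\le t}w_s\le r_0$, we use Lemmas \ref{L5}(1) and \ref{L6}. Otherwise $r_0\le\e^{\lambda t}\rho(\mu,\nu)$. Since a variation distance is at most $2$, the variation part at time $t$ is then at most $2\theta\sqrt T\,r_0^{-1}\rho(\mu,\nu)$, and $\theta\le\vv$. This proves \eqref{CON}.

Choose $\vv$ with $C\vv\le\frac12$. Then $\Phi^{X_0}$ has a unique fixed point. The flow of laws of any strong or weak solution of \eqref{E} is a fixed point, so well-posedness follows from that of \eqref{D}. For the fixed points $\mu_t=\L_{X_t}$ and $\nu_t=\L_{X^\eta_t}$, \eqref{CON} and Lemma \ref{L6} give
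\begin{equation}\label{CB}
\rho(\mu,\nu)+\|c\|\le C\|\eta\|_k.
\end{equation}
Together with Lemma \ref{L2}(2), this proves \eqref{LIP}. The last assertion of (1) follows by taking an optimal coupling.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(2)--(4)}

We apply the preceding lemmas to the pair $(b_t(\cdot,\mu_t),\si_t(\cdot,\mu_t))$, where $\mu_t=\L_{X_t}$.

(a) \emph{The linear system.} Let $\Lambda(\eta,c)$ be the pair defined by the right sides of \eqref{LIN}, and let $\Lambda_0=\Lambda(0,\cdot)$. Put $w_t=\|v_t(\eta,c)\|_k$ and $m_t=\E|M_t(\eta,c)|$. For $g\in C^\oo$, split $g=(g-g*\varrho_r)+g*\varrho_r$. Then \eqref{mol} and \eqref{IBP} give
$$|\E[g(X_t)M_t(\eta,c)]|\le C\|g\|_\oo\,\oo(r)(r^{-1}w_t+m_t).$$
We apply this to $g=\si^E_t(x,\mu_t,\cdot)$ and to its increments in $x$. With the other bounds in $(H_3)$, it shows that $\Lambda(\eta,c)$ satisfies \eqref{WM} for a fixed constant $K_1$.

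Take $\theta,\lambda$ from Lemma \ref{L6} for this $K_1$, and let $\rho(\eta,c)$ be the quantity $\rho$ defined there. By Lemma \ref{L2}(1) and \eqref{MB},
$$w_t+\theta\sqrt t\,m_t\le C\{\|\eta\|_k+I_t(c)+\theta S_t(c)\},$$
with $C$ independent of $\theta$ and $\lambda$. So for small $\vv$, Lemma \ref{L6} gives
$$\|\Lambda(\eta,c)\|\le C\rho(\eta,c)\le C(\|\eta\|_k+\|c\|),\qquad\rho\big(0,\Lambda(\eta,c)\big)\le\tfrac12\rho(\eta,c).$$
Hence $\|\Lambda_0^i\|\le C2^{-i}$. Therefore \eqref{LIN} has the unique solution
$$c^\eta=\sum_{i\ge0}\Lambda_0^i\Lambda(\eta,0).$$
It is linear in $\eta$, and $\|c^\eta\|\le C\|\eta\|_k$. The estimate in (2) now follows from Lemma \ref{L2}(1) and \eqref{MB}, once $\nn_\eta X$ is identified with $v(\eta,c^\eta)$.

By Lemma \ref{L4}(3) and $(H_3)$, $\Lambda_0$ maps null sequences to null sequences. So does $(I-\Lambda_0)^{-1}=\sum_i\Lambda_0^i$, because the series converges in operator norm.

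(b) \emph{Linearization of the coefficients.} Let $\vv_n\downarrow0$ and $\sup_n\|\eta_n\|_k<\infty$. Put $X^n=X^{\vv_n\eta_n}$, $\xi^n_t=\vv_n^{-1}(X^n_t-X_t)$ and
$$c^n_t=\vv_n^{-1}\big(b_t(\cdot,\L_{X^n_t})-b_t(\cdot,\mu_t),\ \si_t(\cdot,\L_{X^n_t})-\si_t(\cdot,\mu_t)\big).$$
By \eqref{LIP}, \eqref{SM} and \eqref{CB}, we are in the setting {\bf(S)}. For a.e.\ $t$ the measure $\mu_t$ is absolutely continuous. For such $t$, \eqref{LIP} and $(H_3)$ give, locally in measure,
\begin{equation}\label{EXP}
\beta^n_t(x)-\E[b^L_t(x,\mu_t,X_t)\xi^n_t]-\Delta^n_t\big(b^E_t(x,\mu_t,\cdot)\big)\to0,
\end{equation}
and likewise for $\gamma^n$ with $\si^L,\si^E$.

The set $\{\xi^n_t\}_n$ is weakly relatively compact in $L^k$, and $\{\Delta^n_t\}_n$ is relatively compact by Lemma \ref{L5}(2). Weak convergence of $\xi^n_t$ makes the second term in \eqref{EXP} converge for a.e.\ $x$. Convergence of $\Delta^n_t$ in variation makes the third term converge in $\tilde L^p$. Hence {\bf(S)} is compact.

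By Lemma \ref{L2}(3), $\xi^n_t-v_t(\eta_n,c^n)$ is bounded in $L^k$ and tends to $0$ in probability, so it tends to $0$ weakly in $L^k$. By Lemma \ref{L5}(2), $\|\Delta^n_t-\Gamma_t(\eta_n,c^n)\|_{var}\to0$. Inserting these two facts into \eqref{EXP} and its analogue for $\gamma^n$, we find that the bounded sequence $c^n-\Lambda(\eta_n,c^n)$ is null. By (a), so is
$$c^n-c^{\eta_n}=(I-\Lambda_0)^{-1}\big(c^n-\Lambda(\eta_n,c^n)\big).$$
By linearity and Lemma \ref{L4}(3), for each $t\in(0,T]$,
\begin{equation}\label{FIN}
\Big\|\sup_s|v_s(\eta_n,c^n)-v_s(\eta_n,c^{\eta_n})|\Big\|_k+\|\Delta^n_t-\Gamma_t(\eta_n,c^{\eta_n})\|_{var}\to0.
\end{equation}

(c) \emph{Conclusion.} Taking $\eta_n=\eta$ in \eqref{FIN} and using Lemma \ref{L2}(3) completes the proof of (2).

For nonzero $\eta'_n\to0$ in $L^k$, take $\vv_n=\|\eta'_n\|_k$ and $\eta_n=\eta'_n/\vv_n$, passing to a subsequence along which $\vv_n$ decreases. Then \eqref{FIN} proves \eqref{TV}. The choice $\eta=\phi(X_0)$ gives $L$-differentiability and \eqref{BS}. Since $\E M^\eta_t=0$, \eqref{GR} follows from H\"older's inequality and (2).

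Finally, in (4) we have $\gamma^\eta=0$, so $Z$ is absolutely continuous. Let
$$h_s=\si_s(X_s)^{-1}J_s\frac{\d}{\d s}(g_sZ_s)=\si_s(X_s)^{-1}\{g'_s\nn_\eta X_s+g_s\beta^\eta_s(X_s)\}.$$
Then $J_t\int_0^tJ_s^{-1}\si_s(X_s)h_s\d s=\nn_\eta X_t$. As $|g_s|\le s\|g'\|_\infty$, the function $|g\beta^\eta|$ is a multiple of a controlled one. So $[(\int_0^t|h_s|^2\d s)^{1/2}]_j$ is at most a constant times $|\eta|+\|\eta\|_k$. Apply Lemma \ref{L3} with $r=0$, $N=1$ and $h1_{\{|\eta|\le R\}}$, and let $R\to\infty$. By \eqref{IBP},
$$\E\Big[f(X_t)\int_0^t\<h_s,\d W_s\>\Big]=\E[f(X_t)M^\eta_t],\qquad f\in C^1_b(\R^d).$$
Both sides are finite signed measures in $f$, so the identity holds for all $f\in\B_b(\R^d)$. \qed

\section{Proof of Theorem \ref{T2}}

Concavity of $\oo$ gives
\begin{equation}\label{CC}
\oo(a)\min\{2,r/a\}\le2\oo(r),\qquad a,r>0.
\end{equation}

(1) Let $\alpha_n=\oo(4^{-n})/\oo(1)$. Then $\alpha_n\to0$, and $\sum_n\alpha_n^2=\infty$ because $\oo\notin\D$. Fix $n_0\ge1$ with $16^{-n_0}\le T$, and a nonzero $\chi\in C^\infty_0((\frac1{16},1))$ with $0\le\chi\le1$. Put
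$$V(t,x,m)=\sum_{n\ge n_0}\alpha_n\chi\big(16^n(T-t)\big)16^{-n}\sin(16^nm)\cos(4^nx).$$
The summands have disjoint supports in $t$. Hence $|V|\le\frac1{16}$ and $V\in C^1_b(\R^3)$. By \eqref{CC}, $\partial_mV(t,\cdot,m)$ is bounded in $C^\oo$. So $(H_1)$--$(H_3)$ hold with $\si^L=\partial_mV$ and $\si^E=0$. The SDE is well-posed because its coefficient is Lipschitz.

Let $X_0$ have law $\mu^0$, and let $X^\vv$ start from $X_0+\vv$. Its mean is $\vv$ at all times, so
$$\d X^\vv_t=\{1+V(t,X^\vv_t,\vv)\}\d W_t.$$
In particular, $X^0_t=X_0+W_t$ is uniformly distributed modulo $2\pi$, and $X^\vv_t\to X^0_t$ in $L^2$. For an integer $l\ne0$, It\^o's formula for $\e^{\mathrm ilx-l^2(T-t)/2}$ gives
$$\E\,\e^{\mathrm ilX^\vv_T}=-\frac{l^2}2\int_0^T\e^{-l^2(T-t)/2}\,\E\big[(2V+V^2)(t,X^\vv_t,\vv)\e^{\mathrm ilX^\vv_t}\big]\d t.$$
Put $\Delta^\vv=\vv^{-1}(P_T^*\mu^\vv-P_T^*\mu^0)$ and $\chi_0=\int_0^1\chi(s)\e^{-s/2}\d s>0$. By dominated convergence,
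\begin{equation}\label{FC}
\lim_{\vv\downarrow0}\Delta^\vv(\e^{\mathrm il\cdot})=
\begin{cases}-\chi_0\alpha_n/2,&|l|=4^n,\ n\ge n_0,\\ 0,&\text{for all other }l\in\mathbb Z.\end{cases}
\end{equation}
We now use the classical Riesz product argument for lacunary series \cite{Zy}. Let $s_N=(\sum_{n=n_0}^N\alpha_n^2)^{1/2}$ and
$$f_N(x)=\prod_{n=n_0}^N\Big(1+\mathrm i\frac{\alpha_n}{s_N}\cos(4^nx)\Big).$$
Then $|f_N|\le\e^{1/2}$. The sums $\sum_n\epsilon_n4^n$ with $\epsilon_n\in\{-1,0,1\}$ are distinct. So the Fourier coefficient of $f_N$ at $\pm4^n$ is $\mathrm i\alpha_n/(2s_N)$ for $n_0\le n\le N$, and is $0$ for $n>N$. By \eqref{FC},
$$\liminf_{\vv\downarrow0}\|\Delta^\vv\|_{var}\ge\e^{-1/2}\lim_{\vv\downarrow0}|\Delta^\vv(f_N)|=\frac{\chi_0s_N}{2\e^{1/2}}.$$
Since $s_N\to\infty$ and $\W_k(\mu^\vv,\mu^0)=\vv$, the first assertion follows. By the Banach--Steinhaus theorem, there is $f\in C_b(\R)$ with $\limsup_{\vv\downarrow0}|\Delta^\vv(f)|=\infty$. For this $f$, the derivative $D^I_\phi P_Tf(\mu^0)$ does not exist for $\phi\equiv1$.

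The time dependence is not essential. Add a second coordinate with unit drift, independent unit noise and initial value $0$, and replace $t$ in $V$ by its mean. Since $\partial_tV(t,\cdot,m)$ is also bounded in $C^\oo$, this gives a time-homogeneous example on $\R^2$.

(2) Let $a_t=\oo(\sqrt t)/(2\oo(\sqrt T))$. Put $\si_0=1$ and
$$\si_t(\mu)=1+a_t\int_\R\sin(y/\sqrt t)\,\mu(\d y),\qquad t>0.$$
By \eqref{CC} and \eqref{mol}, $(H_1)$--$(H_3)$ hold with $\si^L=0$ and $\si^E_t(y)=a_t\sin(y/\sqrt t)$. Any solution starting from $\vv$ is Gaussian, with mean $\vv$ and variance $\mathcal V_t\le\frac94t$. Its noise coefficient is
$$\si^\vv_t=1+a_t\sin(\vv/\sqrt t)\,\e^{-\mathcal V_t/(2t)}.$$
Solutions exist, by Carath\'eodory's theorem for the equation $\mathcal V'_t=(\si^\vv_t)^2$, $\mathcal V_0=0$. For $\vv=0$ the solution is $W$. Since $\sin x\ge x/2$ on $[0,1]$,
$$\frac{\mathrm{Var}(X^\vv_T-X^0_T)}{\vv^2}=\frac1{\vv^2}\int_0^T(\si^\vv_t-1)^2\d t\ge\frac{\e^{-9/4}}4\int_{\vv^2}^T\frac{a_t^2}t\d t.$$
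The right side tends to $\infty$ as $\vv\downarrow0$, because $\oo\notin\D$. As $X^\vv_T-X^0_T$ is Gaussian, this proves (2) for every $k$. \qed

\end{document}
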